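\documentclass[10pt,reqno]{amsproc}

\usepackage{amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\grad}{\nabla_{x,y}}
\newcommand{\bdy}{\vert_{y=h}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rellich inequalities by energy comparison]{Refined Rellich boundary inequalities by comparison of Dirichlet energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the refined Rellich inequalities of Agrawal and Alazard, with the optimal constant, below any periodic Lipschitz graph. The harmonic function is compared with a single competitor, obtained by sliding it downwards. Neither a Rellich identity nor a smoothing of the data is needed. We also show that their planar $L^p$-estimate fails as stated when $1<p<2$, and we prove it with the correct weight.
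\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, $\T^d=(\R/2\pi\Z)^d$, and let $h\in W^{1,\infty}(\T^d)$ and $\zeta\in H^{1/2}(\T^d)$ be real valued. We write $\nabla$ for the gradient in $x$ and set
\[
\Omega=\{(x,y)\in\T^d\times\R\,;\,y<h(x)\},\qquad
N=\frac{(-\nabla h,1)}{\sqrt{1+|\nabla h|^2}}.
\]
Let $\dot H^1(\Omega)$ be the space of functions whose gradient lies in $L^2(\Omega)$. Such a function $v$ has a trace $v\bdy\in H^{1/2}(\T^d)$. Our object of study is the variational solution of
\begin{equation}\label{eq:phi}
\Delta_{x,y}\phi=0\quad\text{in }\Omega,\qquad \phi\bdy=\zeta,\qquad \grad\phi\to0\quad\text{as }y\to-\infty.
\end{equation}
By definition, $\phi$ is the element of $\dot H^1(\Omega)$ with trace $\zeta$ such that
\begin{equation}\label{eq:orth}
\iint_\Omega\grad\phi\cdot\grad v\dd y\dd x=0\qquad\text{for all }v\in\dot H^1(\Omega)\text{ with }v\bdy=0.
\end{equation}
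For general $v\in \dot H^1(\Omega)$ this integral therefore depends only on $v\bdy$, and it defines the Dirichlet-to-Neumann operator:
\begin{equation}\label{eq:G}
\langle G(h)\zeta,v\bdy\rangle=\iint_\Omega\grad\phi\cdot\grad v\dd y\dd x .
\end{equation}
A priori $G(h)\zeta$ is only in $H^{-1/2}(\T^d)$. For smooth data it equals $\sqrt{1+|\nabla h|^2}\,\partial_N\phi\bdy$.

A Rellich inequality bounds the normal derivative in $L^2$ by the tangential ones. Such bounds go back to Rellich \cite{Rellich} and to Payne and Weinberger \cite{PW}, and they underlie the work of Jerison and Kenig \cite{JK} and Verchota \cite{Verchota} on Lipschitz domains. In their classical form the constant depends on $\norm{\nabla h}_{L^\infty}$. The main theorem of Agrawal and Alazard \cite[Theorem 1.1]{AA} states that, for $h\in C^1(\T^d)$ and $\zeta\in H^1(\T^d)$, the gradient of $\phi$ has a trace in $L^2(\T^d)$, and
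\begin{equation}\label{eq:AA}
\begin{aligned}
\int_{\T^d}(\partial_N\phi\bdy)^2\dd x&\le40\int_{\T^d}(1+|\nabla h|^2)^2|\nabla\zeta|^2\dd x,\\
\int_{\T^d}\big|(\grad\phi)\bdy\big|^2\dd x&\le41\int_{\T^d}(1+|\nabla h|^2)^2|\nabla\zeta|^2\dd x.
\end{aligned}
\end{equation}
For $d=1$ they obtain the first bound with constant $4$ and no weight. Alazard \cite[Proposition 2.1]{Alazard} later generalized the one-dimensional inequality by deriving it from Noether's theorem, and we do not claim the removal of the weight as new. Related identities for the Hilbert transform, in weighted $L^2$ and $L^p$ spaces, are due to Carro, Naibo and Soria-Carro \cite{CNS}.

The proof in \cite{AA} starts from smooth data, for which $\phi$ is smooth up to the boundary. It establishes a Rellich identity, absorbs the cross terms, and reaches general data through the continuity of $G(h)\zeta$ with respect to $h$. Noether's theorem is another route to the identity, that is, to the first stage of this scheme. Our proof has none of these stages. It uses only \eqref{eq:orth}, \eqref{eq:G} and elementary properties of Sobolev functions, and it applies to rough data directly. The trace is obtained as the limit of the vertical averages
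\[
A_t(x)=\frac1t\int_{h(x)-t}^{h(x)}\grad\phi(x,y)\dd y,\qquad t>0.
\]

\begin{theorem}\label{T:main}
Let $d\ge1$, $h\in W^{1,\infty}(\T^d)$ and $\zeta\in H^1(\T^d)$. As $t\to0$, the averages $A_t$ converge weakly in $L^2(\T^d)$ to a limit $(\grad\phi)\bdy=(V,B)$, which satisfies
\begin{equation}\label{eq:VB}
V+B\nabla h=\nabla\zeta,\qquad B-\nabla h\cdot V=G(h)\zeta .
\end{equation}
Moreover,
\begin{equation}\label{eq:main}
\int_{\T^d}(\partial_N\phi\bdy)^2\dd x\le\int_{\T^d}\big|(\grad\phi)\bdy\big|^2\dd x\le4\int_{\T^d}|\nabla\zeta|^2\dd x .
\end{equation}
\end{theorem}

\begin{rem}
$(i)$ The system \eqref{eq:VB} has the unique solution
\begin{equation}\label{eq:solve}
B=\frac{G(h)\zeta+\nabla h\cdot\nabla\zeta}{1+|\nabla h|^2},\qquad V=\nabla\zeta-B\nabla h .
\end{equation}
These are the formulas by which the traces are defined in \cite{AA}. Hence Theorem~\ref{T:main} contains \cite[Theorem 1.1]{AA}, including both estimates \eqref{eq:AA}. The convergence is in fact strong; see Remark~\ref{R:strong}.

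$(ii)$ Comparing a minimizer with its translates is an old idea. It is the variational form of Nirenberg's difference quotients, used by Savar\'e \cite{Savare} to prove fractional regularity in Lipschitz domains. The vertical direction is also the one behind the multiplier $\partial_y\phi$ in \cite{AA}. The point here is to fill the layer vacated by the translation with the function $\zeta(x)$, whose energy is known exactly.
\end{rem}

Since $G(h)\zeta=\sqrt{1+|\nabla h|^2}\,N\cdot(V,B)$ by \eqref{eq:VB}, the theorem has the following consequence.

\begin{cor}\label{C:G}
Under the same assumptions, $G(h)\zeta\in L^2(\T^d)$ and
\[
\int_{\T^d}\frac{(G(h)\zeta)^2}{1+|\nabla h|^2}\dd x\le4\int_{\T^d}|\nabla\zeta|^2\dd x .
\]
\end{cor}

The remaining results complement Theorem~\ref{T:main} and play no part in its proof. When $d=1$ we write $f_x=\partial_xf$, and $\partial_T\phi\bdy=\zeta_x/\sqrt{1+h_x^2}$ for the tangential derivative. The next statement contains both inequalities of \cite[Theorem 1.5]{AA}.

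\begin{theorem}\label{T:1D}
If $h\in W^{1,\infty}(\T)$ and $\zeta\in H^1(\T)$, then
\[
\int_\T\frac{\zeta_x^2+(G(h)\zeta)^2}{1+h_x^2}\dd x\le4\min\Big\{\int_\T\zeta_x^2\dd x,\ \int_\T(G(h)\zeta)^2\dd x\Big\}.
\]
\end{theorem}

We turn to $L^p$-estimates. Written with respect to $\mathrm{d}x$, \cite[Theorem 1.7]{AA} asserts that for $1<p\le2$ and $\gamma=2-p$ there is a constant $C_p$, independent of $h$ and $\zeta$, such that
\begin{align}
\int_\T\big|\partial_N\phi\bdy\big|^p(1+h_x^2)^{\gamma/2}\dd x&\le C_p\int_\T|\zeta_x|^p\dd x,\label{eq:w1}\\
\int_\T\big|\partial_T\phi\bdy\big|^p(1+h_x^2)^{\gamma/2}\dd x&\le C_p\int_\T|G(h)\zeta|^p\dd x.\label{eq:w2}
\end{align}
For $p=2$ this follows from Theorem~\ref{T:1D}. For $p<2$ it is false. The correct exponent is $\gamma=0$, as the last two results show.

\begin{theorem}\label{T:Lp}
If $1<p\le2$, $h\in C^1(\T)$ and $\zeta\in H^1(\T)$, then
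\[
\norm{(\grad\phi)\bdy}_{L^p(\T)}\le\frac{2p}{p-1}\min\big\{\norm{\zeta_x}_{L^p(\T)},\ \norm{G(h)\zeta}_{L^p(\T)}\big\}.
\]
\end{theorem}

\begin{prop}\label{P:sharp}
$(i)$ For every $d\ge1$, the constant $4$ in Corollary~\ref{C:G}, and hence in \eqref{eq:main}, is optimal.

$(ii)$ Let $1<p\le2$ and $\gamma>0$. Neither \eqref{eq:w1} nor \eqref{eq:w2} holds with a constant independent of $h,\zeta\in C^\infty(\T)$.
\end{prop}

\begin{rem}
The proof of \cite[Theorem 1.7]{AA} interpolates, with a change of measures, between a weak $L^1$ bound and a weighted $L^2$ bound for the Hilbert transform. By $(ii)$, that step cannot give a constant independent of $h$. See Ferreyra \cite{Ferreyra} for a negative result on interpolation with change of measures in Lorentz spaces. If $C_p$ may depend on $\norm{h_x}_{L^\infty}$, then \eqref{eq:w1} and \eqref{eq:w2} follow from Theorem~\ref{T:Lp}.
\end{rem}

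\section{Energy comparison and Rellich estimates}

This section contains the proofs of Theorems~\ref{T:main} and~\ref{T:1D}.

\subsection{Proof of Theorem~\ref{T:main}}
For $t>0$, let $S_t=\{(x,y)\,;\,h(x)-t<y<h(x)\}$.

\smallbreak
{\em Step 1: The comparison.}
Slide $\phi$ down by $t$ and fill the layer $S_t$ with the boundary datum:
\[
\phi_t(x,y)=\begin{cases}\zeta(x)&\text{in }S_t,\\ \phi(x,y+t)&\text{if }y\le h(x)-t.\end{cases}
\]
Both pieces have trace $\zeta$ on $\{y=h-t\}$. So $\phi_t\in\dot H^1(\Omega)$, its trace on $\{y=h\}$ is $\zeta$, and
\[
\norm{\grad\phi_t}_{L^2(\Omega)}^2=\norm{\grad\phi}_{L^2(\Omega)}^2+t\norm{\nabla\zeta}_{L^2}^2 .
\]
By \eqref{eq:orth}, $\grad(\phi_t-\phi)$ is orthogonal to $\grad\phi$. Pythagoras' theorem gives
\[
\norm{\grad(\phi_t-\phi)}_{L^2(\Omega)}^2=t\norm{\nabla\zeta}_{L^2}^2 .
\]
Keep only the contribution of $S_t$, where $\grad\phi_t=(\nabla\zeta,0)$. With the Cauchy--Schwarz inequality in $y$, we obtain
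\begin{equation}\label{eq:key}
\norm{A_t-(\nabla\zeta,0)}_{L^2}^2\le\frac1t\iint_{S_t}\big|\grad\phi-(\nabla\zeta,0)\big|^2\dd y\dd x\le\norm{\nabla\zeta}_{L^2}^2 .
\end{equation}
In particular $\norm{A_t}_{L^2}\le2\norm{\nabla\zeta}_{L^2}$ for every $t>0$.

\smallbreak
{\em Step 2: The limit.}
Write $A_t=(V_t,B_t)$. The means $m_t(x)=\frac1t\int_0^t\phi(x,h(x)-s)\dd s$ tend to the trace $\zeta$ in $L^2$, because $\norm{m_t-\zeta}_{L^2}^2\le t\norm{\partial_y\phi}_{L^2(\Omega)}^2$. By the chain rule,
\begin{equation}\label{eq:tang}
V_t+B_t\nabla h=\nabla m_t\longrightarrow\nabla\zeta\quad\text{in }\mathcal D'(\T^d).
\end{equation}
Next, let $\chi_t=\max\{0,1+(y-h(x))/t\}$. This function equals $1$ on $\partial\Omega$, vanishes below $S_t$, and has gradient $(-\nabla h,1)/t$ in $S_t$. For $\psi\in C^\infty(\T^d)$, the choice $v=\psi(x)\chi_t$ in \eqref{eq:G} gives
\[
\langle G(h)\zeta,\psi\rangle=\int_{\T^d}\psi\,(B_t-\nabla h\cdot V_t)\dd x+\iint_{S_t}\chi_t\,\nabla\psi\cdot\nabla\phi\dd y\dd x .
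\]
The last integral tends to $0$, since $0\le\chi_t\le1$ and $|S_t|\to0$.

Thus every weak $L^2$ cluster point of $A_t$ as $t\to0$ solves \eqref{eq:VB}, and so is given by \eqref{eq:solve}. Being bounded, $A_t$ converges weakly to this field. The bound $2\norm{\nabla\zeta}_{L^2}$ passes to the weak limit, and $|N|=1$. This proves \eqref{eq:main} and the theorem.\qed

\begin{rem}\label{R:strong}
To see that $A_t$ converges strongly, note that $m_t$ is bounded in $H^1(\T^d)$, so that $2m_{2t}-m_t\rightharpoonup\zeta$ in $H^1(\T^d)$. This function is the trace of $\frac1t\int_t^{2t}\phi(x,y-s)\dd s$, which is a variational solution and is smooth across $\partial\Omega$. The data whose solution lies in $C^1(\overline\Omega)$ therefore form a weakly dense, hence dense, subspace of $H^1(\T^d)$. For such data $A_t$ converges uniformly. The maps $\zeta\mapsto A_t$ are uniformly bounded from $H^1$ to $L^2$ by \eqref{eq:key}, so $A_t$ converges in $L^2$ for every $\zeta\in H^1(\T^d)$.
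\end{rem}

\subsection{Proof of Theorem~\ref{T:1D}}
By \eqref{eq:VB} we have $\zeta_x^2+(G(h)\zeta)^2=(1+h_x^2)(V^2+B^2)$. The bound by $4\int\zeta_x^2\dd x$ is therefore \eqref{eq:main}.

For the other bound we use the harmonic conjugate $\phi^*$, defined by $\grad\phi^*=(-\phi_y,\phi_x)$. It is periodic in $x$. Indeed, $\int_\T\phi_y(x,y)\dd x$ is constant for $y<\min h$, and the constant is zero because $\phi_y\in L^2(\Omega)$. Since $\phi^*$ is harmonic with finite energy, it is the variational solution associated with its trace $\zeta^*$.

The vertical averages of $\grad\phi^*$ are $(-B_t,V_t)$. The proof of \eqref{eq:tang} applies to any element of $\dot H^1(\Omega)$, so $\zeta^*_x=-B+h_xV\in L^2(\T)$. Thus Theorem~\ref{T:main} applies to $\zeta^*$, and
\begin{equation}\label{eq:conj}
(\grad\phi^*)\bdy=(-B,V),\qquad\zeta^*_x=-G(h)\zeta,\qquad G(h)\zeta^*=\zeta_x .
\end{equation}
Estimate \eqref{eq:main} for $\zeta^*$ is the required bound.\qed

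\section{Complex powers, steep graphs and $L^p$-estimates}

We now prove Theorem~\ref{T:Lp} and Proposition~\ref{P:sharp}.

\subsection{Proof of Theorem~\ref{T:Lp}}
By \eqref{eq:conj}, it is enough to prove the bound involving $\zeta_x$. We split the datum into positive parts and integrate a $p$-th power, as in Calder\'on's proof \cite{Calderon} of the theorem of M.~Riesz. The integration is carried out on $\partial\Omega$ itself, so no conformal map is needed.

\smallbreak
{\em Step 1: Positive data.}
Let $h$ and $f>0$ be smooth, and let $a>0$ be the mean value of $f$. Let $u$ solve \eqref{eq:phi} with a primitive of $f-a$ as datum, and set $F=a+u_x-iu_y$. Then $F$ is holomorphic in $x+iy$, periodic, smooth up to the boundary, and tends uniformly to $a$ as $y\to-\infty$. On the boundary,
\begin{equation}\label{eq:ReF}
\RE\big(F\,(1+ih_x)\big)=f>0 .
\end{equation}
We claim that
\begin{equation}\label{eq:pos}
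\norm{F\bdy}_{L^p}\le\frac p{p-1}\norm f_{L^p}.
\end{equation}

First, $F$ omits the ray $(-\infty,0]$. It does so on $\partial\Omega$ by \eqref{eq:ReF}, and also at large depth, so the preimage of the ray is a compact subset of $\Omega$. If this set were nonempty, $F$ would be nonconstant and would attain a least value on it, contradicting the open mapping theorem. Hence the principal power $F^p$ is defined, and Cauchy's theorem over one period gives
\begin{equation}\label{eq:Cauchy}
\int_\T (F\bdy)^p\,(1+ih_x)\dd x=2\pi a^p>0 .
\end{equation}

Write $F\bdy=re^{i\tau}$ with $|\tau|<\pi$. Then \eqref{eq:ReF} reads $f=r(\cos\tau-h_x\sin\tau)$, and the real part of the integrand in \eqref{eq:Cauchy} is
\[
r^p(\cos p\tau-h_x\sin p\tau)=\frac{\sin p\tau}{\sin\tau}\,r^{p-1}f-\frac{\sin(p-1)\tau}{\sin\tau}\,r^p
\le p\,r^{p-1}f-(p-1)\,r^p .
\]
The quotients are even in $\tau$ and are extended by continuity at $0$. For $0<\tau<\pi$ we used $\sin(p-1)\tau\ge(p-1)\sin\tau$ and $\sin p\tau\le p\sin\tau$. Both hold because the sine is concave on $[0,\pi]$ and nonpositive on $[\pi,2\pi]$. It follows that $(p-1)\int r^p\dd x\le p\int r^{p-1}f\dd x$, and H\"older's inequality yields \eqref{eq:pos}.

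\smallbreak
{\em Step 2: Smooth data.}
Let $h,\zeta$ be smooth and $\varepsilon>0$. The functions $f_\pm=\frac12\big(\sqrt{\zeta_x^2+\varepsilon^2}\pm\zeta_x\big)$ are smooth, have the same mean, and satisfy $0<f_\pm\le|\zeta_x|+\varepsilon$. The associated functions $F_\pm$ satisfy $F_+-F_-=\phi_x-i\phi_y$. We apply \eqref{eq:pos} to each of them and let $\varepsilon\to0$.

\smallbreak
{\em Step 3: General data.}
By \eqref{eq:main}, both sides of the inequality are continuous in $\zeta\in H^1(\T)$, so we may keep $\zeta$ smooth. Take smooth $h_n\to h$ in $C^1(\T)$. In the variables $(x,s)=(x,h(x)-y)\in\T\times(0,\infty)$, the Dirichlet form becomes
\[
Q(u,v)=\iint\big[(u_x+h_xu_s)(v_x+h_xv_s)+u_sv_s\big]\dd s\dd x .
\]
The forms $Q_n$ associated with $h_n$ are uniformly coercive, and their coefficients converge uniformly to those of $Q$. If $u_n$ and $u$ denote the solutions in these variables, then \eqref{eq:orth} gives $Q_n(u_n-u,u_n-u)=(Q-Q_n)(u,u_n-u)$. Hence $\nabla_{x,s}u_n\to\nabla_{x,s}u$ in $L^2$, and $G(h_n)\zeta\to G(h)\zeta$ in $\mathcal D'(\T)$ by \eqref{eq:G}. By Corollary~\ref{C:G} this convergence holds weakly in $L^2$. By \eqref{eq:solve} the traces of the gradients also converge weakly in $L^2$, hence in $L^p$. The estimate of Step~2 therefore passes to the limit.\qed

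\subsection{Proof of Proposition~\ref{P:sharp}}
Using functions of $x_1$ alone, we may assume $d=1$. Let $H\in C^\infty(\T)$ be even and nonincreasing on $[0,\pi]$, let $\zeta\in C^\infty(\T)$ be odd, and take $h=MH$ with $M>0$.

If $0<b<\pi$ and $H'(b)<0$, the segment $(-b,b)\times\{MH(b)\}$ lies in $\Omega$, and $\phi$ goes from $-\zeta(b)$ to $\zeta(b)$ along it. By the Cauchy--Schwarz inequality, the integral of $\phi_x^2$ over this segment is at least $2\zeta(b)^2/b$. Integrating over the heights $y=MH(b)$ and using \eqref{eq:G} with $v=\phi$, we find
\begin{equation}\label{eq:lower}
\int_\T\zeta\,G(h)\zeta\dd x\ge\iint_\Omega\phi_x^2\dd y\dd x\ge M\int_{-\pi}^{\pi}\frac{|H'(x)|}{|x|}\,\zeta(x)^2\dd x .
\end{equation}

$(i)$ Suppose that Corollary~\ref{C:G} holds with $K^2$ in place of $4$. Extend any $\zeta\in C_c^\infty(0,\pi)$ to an odd periodic function, and choose $H$ with $|H'(x)|=1/|x|$ on its support in $(-\pi,\pi)$. Then \eqref{eq:lower} and the Cauchy--Schwarz inequality give
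\[
M\int_{-\pi}^\pi\frac{\zeta^2}{x^2}\dd x\le K\norm{\zeta_x}_{L^2}\Big(\int_{-\pi}^\pi\Big(1+\frac{M^2}{x^2}\Big)\zeta^2\dd x\Big)^{1/2}.
\]
Letting $M\to\infty$, we get $\int_0^\pi\zeta^2x^{-2}\dd x\le K^2\int_0^\pi\zeta_x^2\dd x$. The best constant in this inequality of Hardy on $C_c^\infty(0,\infty)$ is $4$ (see \cite[Theorem 327]{HLP}), and by dilation it is the same on $C_c^\infty(0,\pi)$. Hence $K^2\ge4$.

$(ii)$ Decreasing $\gamma$ weakens both inequalities, so we may assume $\gamma\le p$. Take $h=M\cos x$ and $\zeta=\sin x$. By \eqref{eq:lower} and H\"older's inequality, $\norm{G(h)\zeta}_{L^p}\ge cM$ with $c>0$ independent of $M$. The left-hand side of \eqref{eq:w1} is then
\[
\int_\T|G(h)\zeta|^p(1+h_x^2)^{\frac{\gamma-p}2}\dd x\ge c^pM^p(1+M^2)^{\frac{\gamma-p}2},
\]
which grows like $M^\gamma$, whereas $\int_\T|\zeta_x|^p\dd x$ does not depend on $M$. So \eqref{eq:w1} fails. By \eqref{eq:conj}, inequality \eqref{eq:w2} for $\zeta^*$ is inequality \eqref{eq:w1} for $\zeta$, so it fails too.\qed

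\begin{thebibliography}{99}

\bibitem{AA}
S.~Agrawal and T.~Alazard, \emph{Refined Rellich boundary inequalities for the derivatives of a harmonic function}, arXiv:2205.04756 (2022). Statements and numbering refer to the arXiv text.

\bibitem{Alazard}
T.~Alazard, \emph{Paralinearization of free boundary problems in fluid dynamics}, arXiv:2401.12155 (2024).

\bibitem{Calderon}
A.~P. Calder\'on, \emph{On theorems of M.~Riesz and Zygmund}, Proc. Amer. Math. Soc. \textbf{1} (1950), 533--535.

\bibitem{CNS}
M.~J. Carro, V.~Naibo, and M.~Soria-Carro, \emph{Rellich identities for the Hilbert transform}, arXiv:2405.02725 (2024).

\bibitem{Ferreyra}
E.~V. Ferreyra, \emph{On a negative result concerning interpolation with change of measures for Lorentz spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1413--1417.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

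\bibitem{JK}
D.~S. Jerison and C.~E. Kenig, \emph{The Neumann problem on Lipschitz domains}, Bull. Amer. Math. Soc. (N.S.) \textbf{4} (1981), 203--207.

\bibitem{PW}
L.~E. Payne and H.~F. Weinberger, \emph{New bounds for solutions of second order elliptic partial differential equations}, Pacific J. Math. \textbf{8} (1958), 551--573.

\bibitem{Rellich}
F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. \textbf{46} (1940), 635--636.

\bibitem{Savare}
G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{Verchota}
G.~Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\end{thebibliography}

\end{document}
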